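# The sharp compatibility condition for a nonstandard viscous Cahn–Hilliard system with dynamic boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Podio-Guidugli's model of phase segregation with a dynamic boundary condition for the order parameter. Colli, Gilardi and Sprekels proved its strong well-posedness when the surface potential dominates the bulk potential. We prove well-posedness for every pair of potentials, provided that the boundary condition includes the reaction of the bulk constraint. We then give an explicit condition on the pair that is necessary and sufficient for all solutions to be strong solutions of the original problem at positive times. For the logarithmic bulk potential, the full conclusion of Colli, Gilardi and Sprekels holds if and only if the surface potential confines the order parameter to $[-1,1]$.

## 1. Introduction

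Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with boundary $\Gamma$, and put $Q=\Omega\times(0,T)$, $\Sigma=\Gamma\times(0,T)$. We write $\partial_n$ for the outer normal derivative, and $\nabla_\Gamma$, $\Delta_\Gamma$ for the surface gradient and Laplacian. This paper concerns the system

$$(1+2g(\rho))\partial_t\mu+\mu g'(\rho)\partial_t\rho-\Delta\mu=0\ \text{ in }Q,\qquad \partial_n\mu=0\ \text{ on }\Sigma,\tag{1.1}$$
$$\partial_t\rho-\Delta\rho+\xi+\pi(\rho)=\mu g'(\rho),\qquad \xi\in\beta(\rho)\quad\text{in }Q,\tag{1.2}$$
$$\partial_n\rho+\partial_t\rho_\Gamma-\Delta_\Gamma\rho_\Gamma+\xi_\Gamma+\pi_\Gamma(\rho_\Gamma)=u_\Gamma,\qquad\rho_\Gamma=\rho|_\Sigma\quad\text{on }\Sigma,\tag{1.3}$$
$$\xi_\Gamma\in\beta_\Gamma(\rho_\Gamma)\quad\text{on }\Sigma,\tag{1.4}$$
$$\mu(0)=\mu_0,\qquad\rho(0)=\rho_0,\qquad\rho_\Gamma(0)=\rho_0|_\Gamma.\tag{1.5}$$

Here $\rho$ is an order parameter and $\mu$ a chemical potential. The maximal monotone graphs $\beta$ and $\beta_\Gamma$ come from the convex parts of the bulk and surface potentials. The main examples are the logarithmic graph $\ln\frac{1+r}{1-r}$ and the double-obstacle graph $\partial I_{[-1,1]}$.

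The model is due to Podio-Guidugli [13] and was analyzed with Neumann conditions in [3]. Colli, Gilardi and Sprekels [5] solved (1.1)–(1.5) under the assumption

$$D(\beta_\Gamma)\subset D(\beta),\qquad|\beta^\circ|\le\eta|\beta_\Gamma^\circ|+C_\Gamma\ \text{ on }D(\beta_\Gamma),\tag{A7}$$

where $\eta,C_\Gamma$ are constants and $^\circ$ denotes the minimal section. Control and limit problems for the system are treated in [6, 7, 8]. Condition (A7) goes back to Calatroni and Colli [2] and is widely used for dynamic boundary conditions; see [4] and the survey [14].

The opposite situation, with a dominating bulk potential, was studied for the Cahn–Hilliard equation in [10, 12]. The closest earlier work is that of Miranville and Zelik [12]. For a smooth singular bulk potential and a regular surface potential, they constructed variational solutions and estimated their tangential second derivatives. They also showed that the boundary condition can fail, and that it holds if the bulk potential blows up at the endpoints.

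We determine what has to replace (A7). First, we remove it from the well-posedness theory (Theorem 2.1). Second, we characterize the pairs $(\beta,\beta_\Gamma)$ that give strong solutions, without any smoothness or growth assumption on the graphs (Theorem 2.2). Third, we obtain the entire conclusion of [5, Theorem 2.1] under a condition much weaker than (A7) (Theorem 2.3). The characterization rests on a comparison with stationary solutions and on sharp bounds for the volume of their level sets.

Section 2 contains the statements and Section 3 the proof of well-posedness. Sufficiency is proved in Section 4 and necessity in Section 5.

Throughout, $d$ is the distance from $\Gamma$, and $L>0$ is such that $d$ is smooth on $\{d\le L\}$. The symbols $c,C$ denote positive constants, $\|\cdot\|_p$ is an $L^p$ norm, and $B(y,R)$ is a Euclidean ball.

## 2. General assumptions and main results

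Set $H=L^2(\Omega)$, $V=H^1(\Omega)$, $W=\{v\in H^2(\Omega):\partial_nv=0\}$, $H_\Gamma=L^2(\Gamma)$, $V_\Gamma=H^1(\Gamma)$ and $J=\overline{D(\beta)}$. We retain the remaining hypotheses of [5].

- **(A1)** $\mu_0\in W$, $\mu_0\ge0$, $\rho_0\in H^2(\Omega)$ and $\rho_0|_\Gamma\in H^2(\Gamma)$.
- **(A2)** $u_\Gamma\in H^1(0,T;H_\Gamma)$.
- **(A3)** $\beta=\partial\hat\beta$ and $\beta_\Gamma=\partial\hat\beta_\Gamma$, where $\hat\beta,\hat\beta_\Gamma:\mathbb R\to[0,\infty]$ are convex, lower semicontinuous and zero at $0$.
- **(A4)** $\pi$ and $\pi_\Gamma$ are Lipschitz on $\mathbb R$.
- **(A5)** $g\in C^2(J)$ is nonnegative, bounded and concave, and $g'$ is bounded and Lipschitz.
- **(A6)** $\hat\beta(\rho_0)\in L^1(\Omega)$, $\hat\beta_\Gamma(\rho_0|_\Gamma)\in L^1(\Gamma)$, $\beta^\circ(\rho_0)\in H$ and $\beta_\Gamma^\circ(\rho_0|_\Gamma)\in H_\Gamma$.

Assumptions (A3)–(A5) are always in force. Data satisfying (A1), (A2) and (A6) are called *admissible*. A *solution* is required to satisfy

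$$0\le\mu\in W^{1,p}(0,T;H)\cap C^0([0,T];V)\cap L^p(0,T;W)\cap L^\infty(Q)\quad\text{for all }p<\infty,\tag{2.1}$$
$$\rho\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W^{1,4}(\Omega)),\qquad\xi\in L^\infty(0,T;L^1(\Omega)),\tag{2.2}$$
$$\rho_\Gamma\in W^{1,\infty}(0,T;H_\Gamma)\cap H^1(0,T;V_\Gamma)\cap L^\infty(0,T;H^2(\Gamma)),\qquad\partial_n\rho,\ \xi_\Gamma\in L^\infty(0,T;H_\Gamma).\tag{2.3}$$

The normal derivative is defined by Green's formula with test functions in $V\cap L^\infty(\Omega)$. Note that $\rho\in C^0(\overline Q)$. A solution is *strong on $(\delta,T)$* if

$$\rho\in L^\infty(\delta,T;H^2(\Omega)),\qquad\xi\in L^\infty(\delta,T;H).\tag{2.4}$$

By elliptic regularity, the second property implies the first. In these terms, [5, Theorem 2.1] states that under (A1)–(A7) there is a unique solution that is strong on $(0,T)$.

The trace of $\rho$ necessarily takes values in $J$. We therefore put
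$$\tilde\beta_\Gamma=\beta_\Gamma+\partial I_J=\partial(\hat\beta_\Gamma+I_J)$$
and call (1.1)–(1.5), with $\tilde\beta_\Gamma$ in place of $\beta_\Gamma$, the *relaxed problem*. Every solution of the original problem solves the relaxed one. A finite endpoint $a$ of $J$ is *exposed* if $D(\beta_\Gamma)$ extends beyond $a$. On $J$, the graphs $\beta_\Gamma$ and $\tilde\beta_\Gamma$ differ only at exposed endpoints.

**Theorem 2.1.** *For all admissible data, the relaxed problem has a unique solution, and $\hat\beta(\rho_\Gamma)\in L^\infty(0,T;L^1(\Gamma))$. In particular, this solution solves the original problem if $\hat\beta(a)=\infty$ at every exposed endpoint $a$.*

Let $a$ be a finite endpoint of $J$, and put $r_k=(1-2^{-k})a$. We set $|\beta_\Gamma^\circ|=\infty$ outside $D(\beta_\Gamma)$. For $r$ strictly between $0$ and $a$, define

$$\gamma(r)=1+|\beta_\Gamma^\circ(r)|+\hat\beta(r)^{1/2},\qquad P(r)=\Big(\sum_{k\ge1,\ |r_k|\le|r|}\big(2^{-k}\gamma(r_k)\big)^{2/3}\Big)^{3/2},$$
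$$q(r)=1+\hat\beta(r)^{1/2}+P(r),\qquad G(r)=\Big|\int_0^r\frac{\beta^\circ(s)^2}{q(s)}\,ds\Big|,\qquad G^\sharp(r)=\Big|\int_0^r\frac{|\beta^\circ(s)|^{3/2}}{|r-s|^{1/2}}\,ds\Big|.$$

The quantity $q(r)$ will turn out to measure the slope of the boundary layer below the level $r$.

**(C)** Every finite endpoint $a$ of $J$ satisfies one of the following:

- (i) $\big|\int_0^a\gamma(r)\,dr\big|=\infty$;
- (ii) $a$ is not exposed, and $G\le C\gamma^2$ between $0$ and $a$.

We denote by **(C$^\sharp$)** the same condition with $G^\sharp$ in place of $G$.

**Theorem 2.2.** *The following statements are equivalent.*

1. *Condition (C) holds.*
2. *For all admissible data, (1.1)–(1.5) has a solution that is strong on $(\delta,T)$ for every $\delta>0$.*
3. *For all admissible data with $\beta^\circ(\rho_0)\in L^\infty(\Omega)$, (1.1)–(1.5) has a solution that is strong on $(0,T)$.*

*If (C) fails, then statements 2 and 3 fail for $\mu_0=\rho_0=0$ and some time-independent $u_\Gamma\in H_\Gamma$.*

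**Theorem 2.3.** *If (C$^\sharp$) holds, then for all admissible data (1.1)–(1.5) has a unique solution, and it is strong on $(0,T)$.*

**Remark 2.4.** Since $G^\sharp(r)\le2|r|^{1/2}|\beta^\circ(r)|^{3/2}$, condition (A7) implies (C$^\sharp$).

For the logarithmic graph $\beta$, the functions $G$, $G^\sharp$ and $\hat\beta$ are bounded on $(-1,1)$. Hence the conclusion of [5, Theorem 2.1] holds for all admissible data if and only if $D(\beta_\Gamma)\subset[-1,1]$. This includes the double-obstacle surface potential, which (A7) excludes.

Next let $\beta(r)=r(1-r^2)^{-\alpha}$ and $\beta_\Gamma(r)=r(1-r^2)^{-b}$ on $(-1,1)$, with $\alpha,b>0$. Condition (A7) means $b\ge\alpha$. Alternative (i) means $b\ge1$ or $\alpha\ge3$, and $P$ is bounded in all other cases. Evaluating $G$ shows that (C) holds exactly when
$$\alpha\ge3\qquad\text{or}\qquad b\ge\min\Big\{1,\ \alpha-\frac12,\ \frac{3\alpha-1}4\Big\}.$$
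With the double-obstacle graph on the boundary, (C) holds exactly when $\alpha<1/2$ or $\alpha\ge3$. In these examples (C) and (C$^\sharp$) coincide for $\alpha\notin[1/3,1)$.

**Remark 2.5.** One question remains open. If (C) holds, (C$^\sharp$) fails and $\beta^\circ(\rho_0)$ is unbounded, we do not determine whether $\|\xi(t)\|_H$ stays bounded as $t\searrow0$.

## 3. Existence and uniqueness

Let $\mathcal H=H\times H_\Gamma$. We regard $\mathcal V=\{v\in V:v|_\Gamma\in V_\Gamma\}$ as a subspace of $\mathcal H$ and set
$$A(v)=\int_\Omega|\nabla v|^2+\int_\Gamma|\nabla_\Gamma v|^2,\qquad\Phi(v)=\tfrac12A(v)+\int_\Omega\hat\beta(v)+\int_\Gamma\hat\beta_\Gamma(v),$$
with $\Phi=\infty$ outside $\mathcal V$. This functional is convex and lower semicontinuous on $\mathcal H$. We first describe its subdifferential. For smooth potentials, the tangential estimate in Step 1 below is found in [12].

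**Proposition 3.1.** *Let $F=(f,f_\Gamma)\in\partial\Phi(u)$, $w=u|_\Gamma$ and $M^2=\Phi(u)+\|u\|_{\mathcal H}^2+\|F\|_{\mathcal H}^2$. Then $u\in H^2_{\rm loc}(\Omega)$ and*
$$-\Delta u+\xi=f,\quad\xi\in\beta(u),\qquad\partial_nu-\Delta_\Gamma w+\xi_\Gamma=f_\Gamma,\quad\xi_\Gamma\in\tilde\beta_\Gamma(w).\tag{3.1}$$
*Moreover, with $C$ depending only on $\Omega$,*
$$\|u\|_{W^{1,4}(\Omega)}+\|\xi\|_1+\|w\|_{H^2(\Gamma)}+\|\partial_nu\|_{H_\Gamma}+\|\xi_\Gamma\|_{H_\Gamma}+\|\hat\beta(w)\|_{L^1(\Gamma)}^{1/2}\le CM.\tag{3.2}$$

Conversely, a solution of (3.1) with this regularity satisfies $F\in\partial\Phi(u)$. This follows by testing with $v-u$ for bounded $v\in\mathcal V$ and then using truncations.

*Proof.* **Step 1.** Let $X$ be a smooth vector field on $\overline\Omega$, tangent to $\Gamma$, with flow $T_\tau$. Put $u_\tau=u\circ T_\tau$. For every $v\in\mathcal V$,
$$\tfrac12A(v-u)\le\Phi(v)-\Phi(u)-(F,v-u)_{\mathcal H}.$$
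We add these inequalities for $v=u_\tau$ and $v=u_{-\tau}$.

After a change of variables, $\tau$ enters $\Phi(u_\tau)$ only through smooth coefficients. Hence $\Phi(u_\tau)+\Phi(u_{-\tau})-2\Phi(u)\le C\tau^2\Phi(u)$. With $\varphi=u_\tau-u$, we also have
$$\|u_\tau+u_{-\tau}-2u\|_{\mathcal H}=\|\varphi-\varphi\circ T_{-\tau}\|_{\mathcal H}\le C|\tau|A(\varphi)^{1/2}.$$
Thus $A(\varphi)\le C\tau^2M^2$, and so $\|X\cdot\nabla u\|_{\mathcal V}\le C_XM$. This bounds $w$ in $H^2(\Gamma)$, $u$ in $H^2_{\rm loc}(\Omega)$, and the tangential derivatives of $u$ in $V$.

**Step 2.** Let $\zeta:\overline\Omega\to[0,1]$ be Lipschitz, let $z\in D(\hat\beta)\cap D(\hat\beta_\Gamma)$, and put $e=f_\Gamma+\Delta_\Gamma w$. Take $v=u+\tau\zeta(z-u)$ in the definition of $\partial\Phi$, use convexity, and let $\tau\searrow0$. This gives
$$\int_\Omega\nabla u\cdot\nabla(\zeta(u-z))+\int_\Omega\zeta\big(\hat\beta(u)-\hat\beta(z)-f(u-z)\big)+\int_\Gamma\zeta\big(\hat\beta_\Gamma(w)-\hat\beta_\Gamma(z)-e(w-z)\big)\le0.\tag{3.3}$$
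For compactly supported $\zeta$, every $z\in D(\hat\beta)$ is allowed. We obtain $\xi:=f+\Delta u\in\beta(u)$ almost everywhere.

**Step 3.** For almost every $y\in\Gamma$, the function $U(\sigma)=u(y-\sigma n(y))$ belongs to $H^1(0,L)\cap H^2_{\rm loc}(0,L]$ and solves $-U''+\xi=\tilde f$. By Step 1, the $L^2(\Gamma\times(0,L))$ norm of $\tilde f$ is at most $CM$. Hence
$$k(y)=\|\tilde f\|_{L^2(0,L)}+\|U'\|_{L^2(0,L)}+\|\hat\beta(U)\|_{L^1(0,L)}^{1/2}$$
satisfies $\|k\|_{H_\Gamma}\le CM$. At some point of $(L/2,L)$ we have $|U'|^2+\hat\beta(U)\le Ck^2$.

Kato's inequality gives $|U|''\ge|\xi|-|\tilde f|$. Therefore $m(y)=-|U|'(0+)\in[-Ck,\infty]$ exists, and
$$|U|'\le Ck\ \text{ on }(0,L/2),\qquad\sup_{(0,L/2)}|U'|+\int_0^{L/2}|\xi|\le C(m_++k).\tag{3.4}$$
Clearly $m\le0$ where $w=0$.

In (3.3) take $z=0$ and $\zeta=\theta(y)(1-d/\varepsilon)_+$, with smooth $\theta:\Gamma\to[0,1]$. The only volume term that does not vanish as $\varepsilon\searrow0$ is the mean over $(0,\varepsilon)$ of $-\theta UU'$, weighted by a Jacobian tending to $1$. By (3.4), $-UU'\ge-Ck(|w|+k)$. Fatou's lemma gives $\int_\Gamma\theta|w|m\le\int_\Gamma\theta ew$, so $m_+\le|e|$.

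Now (3.4) bounds $\xi$ in $L^1(\Omega)$ and $\nu=-U'(0+)$ in $H_\Gamma$. Integrating by parts on $\{d>\varepsilon\}$ and letting $\varepsilon\searrow0$ identifies $\nu$ with $\partial_nu$.

**Step 4.** We can now pass to the same limit for general $z$, by dominated convergence. For $\xi_\Gamma=e-\nu$ we find
$$\hat\beta_\Gamma(z)\ge\hat\beta_\Gamma(w)+\xi_\Gamma(z-w)\quad\text{a.e. on }\Gamma.$$
By continuity this extends to all $z\in J\cap D(\hat\beta_\Gamma)$. Hence $\xi_\Gamma\in\tilde\beta_\Gamma(w)$.

The identity $(\frac12U'^2-\hat\beta(U))'=-\tilde fU'$ gives $2\hat\beta(w)\le\nu^2+Ck^2$. Finally, (3.4) and Step 1 bound $U'$ in $L^\infty(0,L/2;H_\Gamma)\cap L^2(0,L/2;V_\Gamma)$, which embeds in $L^4(\Gamma\times(0,L/2))$. The other first derivatives are bounded in $V\subset L^4(\Omega)$. ∎

Consequently, for functions satisfying (2.1)–(2.3), the relaxed equations (1.2)–(1.4) are equivalent to
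$$\partial_t\rho+\partial\Phi(\rho)\ni F:=\big(\mu g'(\rho)-\pi(\rho),\ u_\Gamma-\pi_\Gamma(\rho_\Gamma)\big).\tag{3.5}$$

**Proof of Theorem 2.1.** **Step 1: approximation.** Set
$$\hat\beta_n(r)=I_J(r)+\int_0^r\max\{-n,\min\{\beta^\circ(s),n\}\}\,ds,\qquad\beta_n=\partial\hat\beta_n.$$
Then $D(\beta_n)=J$, $|\beta_n^\circ|\le\min\{n,|\beta^\circ|\}$ and $\hat\beta_n\nearrow\hat\beta$. The pair $(\beta_n,\tilde\beta_\Gamma)$ satisfies (A3)–(A7) with $C_\Gamma=n$. Thus [5, Theorem 2.1] provides a strong solution $(\mu_n,\rho_n)$. Let $\Phi_n$ be the corresponding functional. We omit $n$ from the solution in the following estimates, whose constants are independent of $n$.

**Step 2: a priori estimates.** These follow the pattern of [3, 5], with Proposition 3.1 replacing the $H^2$ estimate.

*First estimate.* Testing (1.1) by $\mu$ gives
$$\frac d{dt}\int_\Omega\big(\tfrac12+g(\rho)\big)\mu^2+\|\nabla\mu\|_2^2=0.$$
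So $\mu$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Testing (3.5) by $\partial_t\rho$ and using Gronwall's lemma bounds $\rho$ in $H^1(0,T;\mathcal H)$ and $\Phi_n(\rho)$ in $L^\infty(0,T)$. By (3.2),
$$\|\nabla\rho\|_4\le C(1+\|\partial_t\rho\|_{\mathcal H}).\tag{3.6}$$

*Second estimate.* We have $F\in H^1(0,T;\mathcal H)$. By (A1) and (A6), $\partial\Phi_n(\rho_0)$ contains an element bounded independently of $n$. Hence so is the right derivative of $\rho$ at $0$ [1, Proposition 3.3]. Difference quotients in time and monotonicity yield
$$\tfrac12\|\partial_t\rho(t)\|_{\mathcal H}^2+\int_0^tA(\partial_t\rho)\le C+\int_0^t(\partial_tF,\partial_t\rho)_{\mathcal H}.$$
The terms containing $\pi$, $\pi_\Gamma$ and $u_\Gamma$ are already bounded, and $\mu g''(\rho)|\partial_t\rho|^2\le0$. For the remaining term put $\kappa=g'/(1+2g)$. Using (1.1), $\mu\ge0$ and (3.6), we get
$$\begin{aligned}\int_\Omega\partial_t\mu\,g'(\rho)\partial_t\rho&\le-\int_\Omega\nabla\mu\cdot\nabla(\kappa(\rho)\partial_t\rho)\le C\|\nabla\mu\|_2(1+\|\nabla\rho\|_4)\|\partial_t\rho\|_V\\&\le\tfrac12\|\partial_t\rho\|_V^2+C\|\nabla\mu\|_2^2\big(1+\|\partial_t\rho\|_{\mathcal H}^2\big).\end{aligned}$$
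Gronwall's lemma bounds $\partial_t\rho$ in $L^\infty(0,T;\mathcal H)\cap L^2(0,T;\mathcal V)$. In particular, it is bounded in $L^{10/3}(Q)$, and $\rho$ is bounded in $L^\infty(0,T;W^{1,4}(\Omega))$.

*Third estimate.* For $l\ge\|\mu_0\|_\infty$, test (1.1) by $\varphi=(\mu-l)_+$:
$$\frac d{dt}\int_\Omega\big(\tfrac12+g(\rho)\big)\varphi^2+\|\nabla\varphi\|_2^2=-l\int_\Omega g'(\rho)\partial_t\rho\,\varphi.$$
It follows that $\|\varphi\|_{L^{10/3}(Q)}\le Cl\,|\{\mu>l\}|^{2/5}$. The numbers $m_j=|\{\mu>l_0(2-2^{-j})\}|$ therefore satisfy
$$m_{j+1}\le C2^{10j/3}m_j^{4/3},\qquad m_0\le Cl_0^{-2}.$$
For a sufficiently large $l_0$, independent of $n$, they tend to zero. Thus $\mu$ is bounded in $L^\infty(Q)$. Testing (1.1) by $\partial_t\mu$ then bounds $\mu$ in $H^1(0,T;H)\cap L^2(0,T;W)$.

**Step 3: the limit.** Along a subsequence, $\rho_n\to\rho$ in $C^0(\overline Q)$ and $\mu_n\to\mu$ in $C^0([0,T];H)$, with weak or weak-star convergence in the spaces above. This suffices for (1.1) and (1.5).

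For $j\le n$ and $v\in L^2(0,T;\mathcal H)$,
$$\int_0^T\Phi_j(\rho_n)\le\int_0^T\Phi(v)+\int_0^T(F_n-\partial_t\rho_n,\rho_n-v)_{\mathcal H}.$$
Letting $n\to\infty$ and then $j\to\infty$ proves (3.5). Proposition 3.1 supplies (2.2), (2.3) and the bound for $\hat\beta(\rho_\Gamma)$.

Finally, $\partial_t\mu-(1+2g(\rho))^{-1}\Delta\mu\in L^\infty(0,T;H)$, the coefficient is continuous and positive, and $\mu_0\in W$. As in [5], maximal $L^p(0,T;H)$ regularity [9, Theorem 2.3] gives (2.1).

**Step 4: uniqueness.** For two solutions put $\mu=\mu_1-\mu_2$, $\rho=\rho_1-\rho_2$, $g_i=g(\rho_i)$ and
$$v=(1+2g_1)\mu+\mu_2(g_1-g_2).$$
Subtracting the equations (1.1) gives
$$\partial_tv=\Delta\mu+\mu\,\partial_tg_1-(g_1-g_2)\partial_t\mu_2.$$
We test by $(I-\Delta)^{-1}v$, with Neumann conditions, and use $\int_\Omega v\mu\ge\|\mu\|_2^2-C\|\mu\|_2\|\rho\|_2$. The result is
$$\tfrac12\frac d{dt}\|v\|_{V'}^2+\|\mu\|_2^2\le C\|\mu\|_2\|\rho\|_2+C\big((1+\|\partial_t\rho_1\|_3)\|\mu\|_2+\|\partial_t\mu_2\|_2\|\rho\|_3\big)\|v\|_{V'}.$$
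From (3.5),
$$\tfrac12\frac d{dt}\|\rho\|_{\mathcal H}^2+A(\rho)\le\tfrac14\|\mu\|_2^2+C\|\rho\|_{\mathcal H}^2.$$
We add the two inequalities and apply Young's inequality. Since $\|\partial_t\rho_1\|_3^2+\|\partial_t\mu_2\|_2^2\in L^1(0,T)$, Gronwall's lemma gives $v=\rho=0$, and hence $\mu=0$. The equations then determine $\xi$ and $\xi_\Gamma$. ∎

We shall also need a comparison principle. Let $\bar F\in\partial\Phi(u)$ and let $\omega\ge0$ be a Lipschitz function of time. Testing with $(\rho-u-\omega)_+$ shows that
$$F-\omega'\le\bar F\ \text{ and }\ \rho_0\le u+\omega(0)\quad\Longrightarrow\quad\rho\le u+\omega.\tag{3.7}$$
Inequalities between pairs are meant componentwise. Similarly, $F+\omega'\ge\bar F$ and $\rho_0\ge u-\omega(0)$ imply $\rho\ge u-\omega$.

## 4. Further regularity

By reflection it suffices to consider positive parts and the endpoint $a=\sup J$. We use the same formulas for $\gamma$ and $G^\sharp$ when $a=\infty$. At a finite $a$ we extend these functions by their left limits. The functions $\beta^\circ$ and $\gamma$ are nondecreasing and left-continuous on $(0,a)$. In the setting of Proposition 3.1,
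$$\|\gamma(w_+)\|_{H_\Gamma}\le C(1+M).\tag{4.1}$$

Let $\psi$ solve $-\Delta\psi=1$ with $\psi|_\Gamma=0$, so that $cd\le\psi\le Cd$. Let $\mathcal Ph$ denote the harmonic extension of $h\in C^0(\Gamma)$. We use the two-sided Poisson kernel estimate [11]: for $h\ge0$,
$$c\,d(x)\int_\Gamma\frac{h(y)}{|x-y|^3}\,dy\le\mathcal Ph(x)\le C\,d(x)\int_\Gamma\frac{h(y)}{|x-y|^3}\,dy.\tag{4.2}$$
The next two facts are of a classical kind.

**Lemma 4.1.** *(a) For continuous $h\ge0$ and $\tau>0$,*
$$|\{x\in\Omega:\mathcal Ph(x)\ge\tau d(x)\}|\le\frac C\tau\int_\Gamma h.$$
*(b) Let $w\in H^2(\Gamma)$ and $y\in\Gamma$, and let $R$ be small in terms of $\Gamma$. On a subset of $\Gamma\cap B(y,R)$ of measure at least $cR^2$,*
$$w\ge w(y)-C_0R\|w\|_{H^2(\Gamma\cap B(y,R))}.$$

*Proof.* (a) Approximating from above, we may assume that $h$ is smooth. Put $Z=\mathcal Ph$ and $Y=\min\{Z,\tau\psi\}\in H_0^1(\Omega)$. Since $\int_\Omega\nabla Z\cdot\nabla Y=0$,
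$$\int_\Omega|\nabla Y|^2=-\tau\int_\Omega\nabla\psi\cdot\nabla(Z-\tau\psi)_+\le\tau\int_\Gamma|\partial_n\psi|\,h.$$
On the set in question, $Y\ge c\tau d$. Hardy's inequality $\|Y/d\|_2\le C\|\nabla Y\|_2$ completes the proof.

(b) Work in a coordinate disc of radius $cR$ centered at $y$. By the scaled Sobolev inequality, $w$ differs there from an affine function by at most $CR\|D^2w\|_2$. On half of the disc, an affine function is at least its value at the center. ∎

For $\lambda>0$ define
$$s=s(\lambda)=\sup\{r\in D(\beta):r\ge0,\ \beta^\circ(r)\le\lambda\}.$$
For a solution of (3.1), we have $\xi>\lambda$ where $u>s$ and $\xi\le\lambda$ where $u<s$. On $\{u=s\}$ we have $\xi=f$ almost everywhere. Hence, for every $\lambda_0>0$,
$$\|\xi_+\|_2^2\le\lambda_0^2|\Omega|+\|f\|_2^2+2\int_{\lambda_0}^\infty\lambda\,|\{u>s(\lambda)\}|\,d\lambda.\tag{4.3}$$
For a given $\lambda$ we write
$$h=(w-s)_+,\qquad R(y)=(12h(y)/\lambda)^{1/2}.$$
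Since $w$ is bounded, Lemma 4.1(b) applies to all these radii when $\lambda$ is large.

**Lemma 4.2.** *Consider the setting of Proposition 3.1 with $M\le M_0$.*

*(a) We have $\|\xi_+\|_2^2\le C\big(1+\int_\Gamma G^\sharp(w_+)\big)$, where $C$ depends on $\Omega$ and $M_0$.*

*(b) If $a<\infty$ and $\int_0^a\gamma=\infty$, then $w\le a-c$, where $c>0$ depends on $\Omega$, $M_0$ and $\gamma$.*

*Proof.* (a) Let $E=\bigcup_{h(y)>0}B(y,R(y))$ and $v=\frac\lambda{12}\operatorname{dist}(\cdot,\mathbb R^3\setminus E)^2$. Then $v\ge h$ on $\Gamma$, $v=0$ outside $E$, and $\Delta v\le\lambda/2$ in distributions.

Test the bulk equation by $\min\{1,(u-s-v)_+/\varepsilon\}\in H_0^1(\Omega)$ and let $\varepsilon\searrow0$. This gives $\int_{\{u>s+v\}}(\lambda/2-f)\le0$. Therefore
$$|\{u>s\}|\le|E|+\frac4\lambda\int_\Omega(f-\lambda/4)_+.$$

By Vitali's lemma, $|E|\le C\sum_iR_i^3$ for a disjoint subfamily $B_i=B(y_i,R_i)$. If $C_0R_i\|w\|_{H^2(\Gamma\cap B_i)}\le h(y_i)/2$, Lemma 4.1(b) gives
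$$R_i^3\le C\int_{\Gamma\cap B_i}(h/\lambda)^{1/2}.$$
Otherwise $\lambda R_i\le C\|w\|_{H^2(\Gamma\cap B_i)}$. As $R_i\le C\lambda^{-1/2}$, we then have $R_i^3\le C\lambda^{-5/2}\|w\|^2_{H^2(\Gamma\cap B_i)}$. Consequently,
$$|E|\le C\int_\Gamma(h/\lambda)^{1/2}+C\lambda^{-5/2}.$$
The assertion follows from (4.3) and the identity
$$\int_0^\infty\big(\lambda(r-s(\lambda))_+\big)^{1/2}d\lambda=\tfrac13G^\sharp(r),$$
which is a consequence of Fubini's theorem.

(b) Take smooth, bounded, nondecreasing functions $\gamma_j$ that vanish on $(-\infty,0]$ and increase to $\gamma$ on $(0,a]$. Let $\hat\gamma_j(r)=\int_0^r\gamma_j$. Since
$$\int_\Gamma\gamma_j'(w)|\nabla_\Gamma w|^2=-\int_\Gamma\gamma_j(w)\Delta_\Gamma w,$$
the chain rule and (4.1) give
$$\|\hat\gamma_j(w)\|_{W^{2,1}(\Gamma)}\le C\|\gamma_j(w)\|_2\|w\|_{H^2(\Gamma)}\le C.$$
In two dimensions, $W^{2,1}\subset L^\infty$. Hence $\int_0^{\max w_+}\gamma\le C$. ∎

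**Proof of Theorem 2.3.** At an exposed endpoint, $\beta_\Gamma^\circ$ is bounded between $0$ and $a$, so (i) implies $\hat\beta(a)=\infty$. Thus, under either (C) or (C$^\sharp$), the solution of Theorem 2.1 solves the original problem.

Apply Lemma 4.2 to $u=\rho(t)$, for which $M$ is bounded uniformly in $t$. If $a=\infty$ or (i) holds, then $G^\sharp(w_+)$ is uniformly bounded. In the remaining case, $G^\sharp\le C\gamma^2$ and we use (4.1). Hence $\xi_+\in L^\infty(0,T;H)$, and the same holds for $\xi_-$. ∎

For the sharp condition we need barriers. Suppose that $0<a<\infty$ and $a\notin D(\beta)$, so that $\beta^\circ(r)\to\infty$ as $r\nearrow a$. Given $K>0$, choose $s_0<a$ so close to $a$ that $\beta^\circ(s_0)\ge4K$ and that $\epsilon=((a-s_0)/\beta^\circ(s_0))^{1/2}$ satisfies
$$2\epsilon<L,\qquad\epsilon\sup_{d\le L}|\Delta d|\le\tfrac14.$$
For $s_0<s<a$, let $\phi$ solve
$$\phi(0)=s,\qquad\phi'=-(\hat\beta(\phi)-\hat\beta(s_0))^{1/2}.$$
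It reaches $s_0$ by time $2\epsilon$, and we keep it constant afterwards. Before that time, $\phi''=\beta^\circ(\phi)/2$ and $|\phi'|\le\epsilon\beta^\circ(\phi)$. Thus $U_s=\phi(d)\in W^{2,\infty}(\Omega)$ satisfies
$$\tfrac14\beta^\circ(U_s)\le\Delta U_s\le\tfrac34\beta^\circ(U_s)\ \text{ on }\{U_s>s_0\},\qquad0\le s-U_s\le\hat\beta(s)^{1/2}d.\tag{4.4}$$
If $s=s(\lambda)$ and $q_0=|\phi'(0)|$, then $\phi''\le\lambda/2$, and so
$$s-U_s\ge\tfrac12q_0\min\{d,q_0/\lambda\}.\tag{4.5}$$
Moreover, $q_0\ge c(1+\hat\beta(s)^{1/2})$ for $s\ge(s_0+a)/2$.

**Proposition 4.3.** *Suppose that $0<a<\infty$, $a\notin D(\beta)$, $\int_0^a\gamma<\infty$ and $G\le C\gamma^2$ on $(0,a)$. Let $u\ge0$ be as in Proposition 3.1, with $f\le K$. Then*
$$\int_1^\infty\lambda\,|\{u>s(\lambda)\}|\,d\lambda<\infty.$$

*Proof.* Constants may depend on $u$, but not on $\lambda$. We take $\lambda\ge2K$ large and abbreviate $q=q(s)$, $P=P(s)$. Monotonicity and integrability of $\gamma$ give $(a-r)\gamma(r)\to0$ as $r\nearrow a$. In particular, the terms of the sum defining $P$ are bounded.

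**Step 1: a barrier with slope $q$.** We find a set $S=\{d<d_1\}$, with $0<d_1\le\infty$, and a function $U\ge s_0$ on $\overline S$ such that
$$-\Delta U+\beta^\circ(U)\ge K,\qquad cq\min\{d,q/\lambda\}\le s-U\le qd\quad\text{in }S,\tag{4.6}$$
$$u\le U\ \text{ on }\{d=d_1\},\qquad u\le s\ \text{ on }\{d\ge d_1\}.\tag{4.7}$$
Let $\Lambda\ge1$ be a constant to be fixed below. If $P\le\Lambda(1+\hat\beta(s)^{1/2})$, we take $S=\Omega$ and $U=U_s$, and use (4.4)–(4.5).

Suppose instead that $P>\Lambda(1+\hat\beta(s)^{1/2})$, so that $q\le2P$. Put
$$z_i=|\{w\ge r_i\}|^{1/2},\qquad e_1=\gamma(r_1),\qquad e_i^2=\gamma(r_i)^2-\gamma(r_{i-1})^2\quad(i\ge2).$$
The sums in this step run over those $i\ge1$ with $r_{i+1}\le s$. Fix $x\in\Omega$ with $d=d(x)\le a-s$. Then
$$\sum(d+z_i)^2e_i^2\le2d^2\gamma(s)^2+2\|\gamma(w)\|_2^2\le C.$$
Using $\gamma(r_k)^{2/3}\le\sum_{i\le k}e_i^{2/3}$ and Hölder's inequality, we obtain
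$$P^{2/3}\le C+C\sum(2^{-i}e_i)^{2/3}\le C+C\Big(\sum\frac{2^{-i}}{d+z_i}\Big)^{2/3}.\tag{4.8}$$
Also,
$$(s-w)_+\ge\sum a2^{-i-1}\mathbf 1_{\{w<r_i\}},\qquad\int_{\{w<r_i\}}|x-y|^{-3}dy\ge\frac c{d+z_i}-C.$$
For the second inequality, take a surface ball of radius $C(d+z_i)$ about the point nearest to $x$. At least half of it lies in $\{w<r_i\}$. If this radius is not small, the right-hand side is negative.

By (4.2) and (4.8), $\mathcal P(s-w)_+(x)\ge(cP-C)d$. The maximum principle gives
$$u\le\mathcal Pw+K\psi\le a-\mathcal P(s-w)_++K\psi.$$
For $\Lambda$ large, there is therefore $c_1\in(0,1]$ with $u\le a-c_1Pd$ on $\{d\le a-s\}$. We also require $\Lambda\ge2/c_1$, and set
$$d_1=\frac{2(a-s)}{c_1P},\qquad U=s-\frac{c_1P}{4N}(e^{Nd}-1),\qquad N=1+\sup_{d\le L}|\Delta d|.$$
For large $\lambda$, in $S$ we have $\Delta U\le0$, $c_1Pd/4\le s-U\le c_1Pd/2$ and $U\ge2s-a\ge s_0$. This proves (4.6).

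On $\{d=d_1\}$ we have $u\le2s-a\le U$. Since $u$ is subharmonic where $u>s$, (4.7) follows.

**Step 2: reduction of the boundary values.** For a large constant $\Lambda_1$, put
$$R_0=\Lambda_1q/\lambda,\qquad h_0=\lambda R_0^2/12,\qquad\tilde h=\min\{h,(h_0h)^{1/2}\},\qquad Z=\mathcal P\tilde h.$$
We claim that, for $x\in\Omega$ with $Z(x)\le qd(x)$,
$$u(x)\le s+Z(x),\qquad\text{and }\ u(x)\le s\ \text{ if }d(x)\ge R_0.\tag{4.9}$$

Let $y\in\Gamma$ satisfy $R:=R(y)\ge R_0$. Then $h(y)\ge\Lambda_1R/12$. For large $\Lambda_1$, Lemma 4.1(b) gives $h\ge h(y)/2$ on a subset of $\Gamma\cap B(y,R)$ of measure at least $cR^2$. On that subset, $\tilde h\ge\Lambda_1qR/24$. If $|x-y|\le R$, then (4.2) gives $Z(x)\ge c\Lambda_1qd(x)$. We fix $\Lambda_1$ so large that this contradicts $Z(x)\le qd(x)$.

Thus $R(y)\ge R_0$ implies $h(y)<\lambda|x-y|^2/12$. At all other points of $\Gamma$, $h=\tilde h\le h_0$. It follows that
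$$u\le s+Z+\frac\lambda{12}|\cdot-x|^2\quad\text{on }\Gamma.$$
If $d(x)\ge R_0$, this holds even without the term $Z$. The right-hand side has Laplacian $\lambda/2$, while $\Delta u\ge\lambda-K\ge\lambda/2$ where $u>s$. The inequality therefore extends to $\Omega$. Evaluating it at $x$ proves (4.9).

**Step 3: the level sets.** Consider the open set $O=\{x\in S:Z(x)<qd(x)\}$. On $\partial O$ we have $u\le U+2Z$, for the following reasons.

- At points of $\Gamma$ we have $Z=0$, hence $h=0$ and $u\le s=U$.
- At points with $d=d_1$ we use (4.7).
- At all other points $Z=qd$, so (4.9) and (4.6) give $u\le s+Z\le U+2Z$.

By (4.6), $u-U-2Z$ is subharmonic where it is positive. Hence $u\le U+2Z$ in $O$.

Now let $u(x)>s$. Then $x\in S$. Either $Z(x)\ge qd(x)$, or else $d(x)<R_0$ and $2Z(x)>s-U(x)\ge cqd(x)$. Lemma 4.1(a) yields
$$|\{u>s\}|\le\frac Cq\int_\Gamma\tilde h\le C\int_\Gamma\min\Big\{\frac hq,\Big(\frac h\lambda\Big)^{1/2}\Big\}.\tag{4.10}$$

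**Step 4: integration in $\lambda$.** In view of (4.1) and (4.10), it suffices to prove that, for $0<r<a$,
$$\int_{\{\lambda:\,s(\lambda)<r\}}\lambda\min\Big\{\frac{r-s}{q(s)},\Big(\frac{r-s}\lambda\Big)^{1/2}\Big\}d\lambda\le CG(r).\tag{4.11}$$
The value $r=a$ is then covered by monotone convergence.

Put $m=m(\lambda)=(r+s)/2$. The interval $(s,m]$ contains at most one of the points $r_k$. Hence
$$q(\tau)\le C\big(q(s)+\hat\beta(m)^{1/2}\big)\quad\text{for }s<\tau<m.$$

If $\hat\beta(m)\le4q(s)^2$, then $(r-s)/q(s)\le C\int_s^rd\tau/q(\tau)$. By Fubini's theorem, these $\lambda$ contribute at most $CG(r)$ to (4.11).

For every other $\lambda$ we have $\hat\beta(s)\le\hat\beta(m)/4$, and therefore
$$G(r)\ge\lambda\int_s^m\frac{\beta^\circ(\tau)}{q(\tau)}\,d\tau\ge c\lambda\hat\beta(m)^{1/2}.$$
The integrand of (4.11) is at most $(\lambda(r-s))^{1/2}\le(2\hat\beta(m(\lambda)))^{1/2}$, and this last bound is nondecreasing in $\lambda$. Its integral up to any $\lambda$ of this second kind is thus at most $CG(r)$. This proves (4.11). ∎

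**Proof of Theorem 2.2, sufficiency.** Assume (C). We have seen that the solution of Theorem 2.1 solves the original problem. If $a=\infty$, or $a\in D(\beta)$, or (i) holds, then $G^\sharp((\rho_\Gamma)_+)$ is bounded. Lemma 4.2 then gives $\xi_+\in L^\infty(0,T;H)$.

In the remaining case, the assumptions of Proposition 4.3 on the graphs hold. The first component of $F$ in (3.5) is bounded by a constant $K_1$. By (A2),
$$u^*(y)=\sup_{0\le t\le T}|u_\Gamma(y,t)-\pi_\Gamma(\rho_\Gamma(y,t))|$$
belongs to $H_\Gamma$. Given $\delta>0$, put $K=K_1+a+a/\delta$ and solve
$$u+\partial\Phi(u)\ni(K,u^*+K).$$
Testing with $u_-$ shows that $0\le u\le a$. From (3.7), with $\omega(t)=a(1-t/\delta)_+$, we get $\rho(t)\le u$ for $t\ge\delta$. Hence
$$\{\rho(t)>s(\lambda)\}\subset\{u>s(\lambda)\}\quad\text{for }t\ge\delta.$$
Proposition 4.3 for $u$, together with (4.3) for $\rho(t)$, gives $\xi_+\in L^\infty(\delta,T;H)$.

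If $\beta^\circ(\rho_0)$ is bounded, then $\rho_0\le s_*$ for some $s_*\in(0,a)$. We take instead $K=K_1+a+\beta^\circ(s_*)+\beta_\Gamma^\circ(s_*)$. Testing with $(s_*-u)_+$ gives $u\ge s_*$. We may then use $\omega=0$, and we obtain $\xi_+\in L^\infty(0,T;H)$. Negative parts are treated in the same way. ∎

## 5. Necessity of the compatibility condition

Suppose that (C) fails at the finite endpoint $a=\sup J$. Then $\int_0^a\gamma<\infty$. We first show that prescribed boundary values can be forced by a stationary source.

**Lemma 5.1.** *Let $0<\delta<T$, and let $w\in H^2(\Gamma)$ satisfy $0\le w\le a$ and $\gamma(w)\in H_\Gamma$. There are $K>0$, $f_\Gamma\in H_\Gamma$ and $u\in\mathcal V$ such that $u|_\Gamma=w$, $(-K,f_\Gamma)\in\partial\Phi(u)$, and the following holds. If $\mu_0=\rho_0=0$ and $u_\Gamma\ge(f_\Gamma)_++K$ is time-independent, then the solution of the relaxed problem satisfies $\rho(t)\ge u$ for $t\ge\delta$.*

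*Proof.* For these initial values, $\mu=0$. Let $\ell$ satisfy $|\pi(r)|,|\pi_\Gamma(r)|\le\ell(1+|r|)$. If $u_\Gamma\ge0$, testing with $(\rho+e^{\ell t}-1)_-$ and using Gronwall's lemma gives $\rho\ge1-e^{\ell t}$. Since $\rho\le a$, both $|\pi(\rho)|$ and $|\pi_\Gamma(\rho_\Gamma)|$ are bounded by a constant $K_0$ independent of $u_\Gamma\ge0$. Put $K=K_0+a/\delta$.

Let $\beta^\varepsilon$ be the Yosida approximation of $\beta$, with primitive $\hat\beta^\varepsilon\le\hat\beta$. Let $u_\varepsilon\in H^2(\Omega)$ solve
$$-\Delta u_\varepsilon+\beta^\varepsilon(u_\varepsilon)=-K,\qquad u_\varepsilon|_\Gamma=w.$$
Compare its energy with that of the extension $w(y)(1-d/L)_+$. Since $\hat\beta(w)\in L^1(\Gamma)$, this bounds $\|u_\varepsilon\|_V$ and $\int_\Omega\hat\beta^\varepsilon(u_\varepsilon)$.

Multiply the equation by $X\cdot\nabla u_\varepsilon$, where $X$ is a smooth extension of the normal. The resulting Rellich identity gives
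$$\int_\Gamma|\partial_nu_\varepsilon|^2\le\int_\Gamma\big(|\nabla_\Gamma w|^2+2\hat\beta(w)\big)+C.$$
Along a subsequence, $u_\varepsilon\rightharpoonup u$ in $V$ and $\partial_nu_\varepsilon\rightharpoonup\nu$ in $H_\Gamma$. By convexity and lower semicontinuity, for every $v\in V$,
$$\int_\Omega\big(\tfrac12|\nabla v|^2+\hat\beta(v)\big)-\int_\Omega\big(\tfrac12|\nabla u|^2+\hat\beta(u)\big)\ge-K\int_\Omega(v-u)+\int_\Gamma\nu(v-w).$$
Adding the convexity inequality for the surface energy gives $(-K,f_\Gamma)\in\partial\Phi(u)$, with $f_\Gamma=\nu-\Delta_\Gamma w+\beta_\Gamma^\circ(w)$. The lower version of (3.7), with $\omega(t)=a(1-t/\delta)_+$, completes the proof. ∎

**Proof of Theorem 2.2, necessity.** Suppose first that $G\le C\gamma^2$ on $(0,a)$, so that $a$ is exposed. Then $q\le C\gamma\le C(1+\hat\beta^{1/2})$ on $(0,a)$. The Cauchy–Schwarz inequality gives $G\ge\hat\beta^2/(aq)$ there. Together these force $\hat\beta(a)<\infty$. It therefore suffices to treat two cases.

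**Case 1: $a$ is exposed and $\hat\beta(a)<\infty$.** Apply Lemma 5.1 with $w\equiv a$. For $t\ge\delta$ we have $\rho_\Gamma=a$ and $\rho\ge u$. Normal derivatives are derivatives along almost every normal line, by Step 3 of Proposition 3.1. Hence $\partial_n\rho\le\partial_nu$, and
$$\xi_\Gamma\ge u_\Gamma-\pi_\Gamma(a)-\partial_nu.$$
We can choose $u_\Gamma\in H_\Gamma$ so that the right-hand side exceeds $\sup\beta_\Gamma(a)<\infty$. Then (1.4) fails. By the uniqueness in Theorem 2.1, the original problem has no solution.

**Case 2: $G/\gamma^2$ is unbounded on $(0,a)$.** Here $a>0$ and $a\notin D(\beta)$. We construct one function $w$ for which Lemma 5.1 gives $\xi(t)\notin H$ for almost every $t>\delta$.

**Step 1: choice of levels.** Fix $r_*\in(0,a)$ with $(a-\tau)\gamma(\tau)\le1/2$ for $\tau\ge r_*$. For every small $\eta>0$ we can choose $r\in(r_*,a)$ such that
$$G(r)\ge\eta^{-4}\gamma(r)^2,\qquad G(r)\ge2G(r_*),\qquad\sup_{(0,r)}\frac G{\gamma^2}\le\frac{2G(r)}{\gamma(r)^2}.$$
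Indeed, it suffices to nearly maximize $G/\gamma^2$ on a sufficiently large compact subinterval of $[0,a)$. Necessarily $r\to a$ as $\eta\to0$.

Set $r'=\max\{r_*,\inf\{\tau>0:\gamma(\tau)\ge\gamma(r)/2\}\}$. Then
$$G(r')\le\tfrac12G(r),\qquad(a-r')\gamma(r)\le1.\tag{5.1}$$
The second inequality implies $P(r)^{2/3}-P(r')^{2/3}\le C$. Thus $q(\tau)\ge c(1+P(r)+\hat\beta(\tau)^{1/2})$ on $(r',r)$.

Apply Chebyshev's integral inequality on $(r',r)$, with the measure $d\hat\beta$, to the nondecreasing function $\beta^\circ$ and the nonincreasing function $(1+P(r)+\hat\beta^{1/2})^{-1}$. The mean of the latter is at most its mean over $(0,r)$, which is at most $C/q(r)$. By (5.1),
$$\int_{r'}^r\beta^\circ(\tau)^2d\tau\ge cq(r)G(r)\ge c\eta^{-4}q(r)\gamma(r)^2.\tag{5.2}$$

**Step 2: a surface problem.** Fix $y_0\in\Gamma$, put $\sigma(y)=|y-y_0|^2$, and extend $\gamma$ by $1$ to $(-\infty,0]$. Define $v_*(\sigma)$ by
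$$\int_{v_*(\sigma)}^a\frac{d\tau}{\gamma(\tau)}=\sigma.$$
Then $\int_0^1\gamma(v_*)^2d\sigma=\int_{v_*(1)}^a\gamma<\infty$. Since $\Gamma$ is two-dimensional, the function $\gamma_*(y)=\gamma(v_*(\sigma(y)/2))$ belongs to $H_\Gamma$.

Let $\bar\gamma$ be the maximal monotone extension of $\gamma|_{(0,a)}$ whose domain is contained in $[0,a]$. For $\mathsf f\in H_\Gamma$, the problem
$$w-\Delta_\Gamma w+\bar\gamma(w)\ni\mathsf f\tag{5.3}$$
has a solution with $w\in H^2(\Gamma)$, $0\le w\le a$ and $\gamma(w)\in H_\Gamma$. This follows by Yosida approximation, testing with the regularized nonlinearity.

We claim that there is a constant $C_1$ such that, for all $\tau\in(0,a)$ and $R>0$,
$$\mathsf f\ge C_1\gamma_*\ \text{ on }\Gamma,\quad\mathsf f\ge C_1\gamma(\tau)\ \text{ on }B(y_0,2R)\quad\Longrightarrow\quad w\ge\tau\ \text{ on }B(y_0,R).\tag{5.4}$$
Here the balls are intersected with $\Gamma$.

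To prove this, put $\chi(\sigma)=\min\{1,(\sigma/R^2-1)_+\}$ and define $v(\sigma)$ by
$$\int_{v(\sigma)}^\tau\frac{d\theta}{\gamma(\theta)}=\int_0^\sigma\chi.$$
Then $v=\tau$ for $\sigma\le R^2$, $v\le\tau$ everywhere, and $v\le v_*(\sigma/2)$ for $\sigma\ge4R^2$. The function $\gamma(v)$ is nonincreasing in $\sigma$. Also $|\nabla_\Gamma\sigma|^2\le4\sigma$ and $\sigma\chi'\le2$. Therefore, in distributions on $\Gamma$,
$$-\Delta_\Gamma v=\operatorname{div}_\Gamma(\gamma(v)\chi\nabla_\Gamma\sigma)\le\gamma(v)\operatorname{div}_\Gamma(\chi\nabla_\Gamma\sigma)\le C\gamma(v).$$
With $C_1=C+1+a$, we obtain $v-\Delta_\Gamma v+\gamma(v)\le\mathsf f$. Testing with $(v-w)_+$ proves (5.4).

**Step 3: the source.** Let $\eta$ and $r$ be as in Step 1, and let $m$ be the first index with $r_m\ge r$. For $1\le k\le m$ put
$$t_k=\min\{r_k,r\},\qquad c_k=2^{-k}\gamma(t_k),\qquad\Theta=\sum_{k=1}^mc_k^{2/3},$$
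$$z_k=\frac{\eta\,c_k^{1/3}}{\Theta^{1/2}\gamma(t_k)},\qquad R=\frac\eta{\gamma(r)}.$$
Since $\Theta\le P(r)^{2/3}+C$, these choices give
$$\sum_kz_k^2\gamma(t_k)^2=R^2\gamma(r)^2=\eta^2,\qquad\sum_k\frac{2^{-k}}{z_k}=\frac{\Theta^{3/2}}\eta\le\frac{Cq(r)}\eta.\tag{5.5}$$
Consequently,
$$\mathsf f_\eta=\gamma(r)\mathbf 1_{B(y_0,2R)}+\max_k\gamma(t_k)\mathbf 1_{B(y_0,2z_k)}$$
satisfies $\|\mathsf f_\eta\|_{H_\Gamma}\le C\eta$.

Let $\eta$ run through the numbers $2^{-n}$ with $n$ large, and let $w$ solve (5.3) with
$$\mathsf f=C_1\Big(\gamma_*+\sum_\eta\mathsf f_\eta\Big)\in H_\Gamma.$$
For each of these $\eta$, (5.4) gives $w\ge t_k$ on $B(y_0,\max\{z_k,R\})$. Since $w\ge0$ and $t_m=r$, it follows that
$$(r-w)_+\le\sum_{k=1}^ma2^{-k}\mathbf 1_{\{|y-y_0|\ge\max\{z_k,R\}\}}.$$
By (4.2) and (5.5),
$$\mathcal P(r-w)_+\le\frac{Cq(r)}\eta\,d\quad\text{in }\Omega\cap B(y_0,R/2).\tag{5.6}$$

**Step 4: conclusion.** Apply Lemma 5.1 to this $w$, obtaining $K$, $u$ and $u_\Gamma$. For small $\eta$ we have $r>s_0$, and the barrier $U_r$ of (4.4) is defined. Set
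$$\underline u=\mathcal P(\min\{w,r\})-4(r-U_r)-(K+\beta^\circ(s_0))\psi.$$
Then $\underline u\le w$ on $\Gamma$, while in $\Omega$,
$$\underline u\le U_r,\qquad\Delta\underline u\ge\beta^\circ(U_r)+K.$$
Where $u<\underline u$ we have $u<U_r$, and hence $\Delta u\le\beta^\circ(U_r)+K$. The maximum principle gives $u\ge\underline u$.

By (4.4) and (5.6), there is $C_2\ge4$, independent of $\eta$, such that for $t\ge\delta$,
$$\rho(t)\ge u\ge r-\frac{C_2q(r)}\eta\,d\quad\text{in }\Omega\cap B(y_0,R/2).$$
We integrate along the normal segments of length $R/4$ that start in $\Gamma\cap B(y_0,R/4)$. On each segment, the right-hand side runs through all of $(r',r)$, because
$$\frac{C_2q(r)R}{4\eta}\ge\frac1{\gamma(r)}\ge a-r'$$
by (5.1). Monotonicity of $\beta$ and (5.2) now give, for almost every $t>\delta$,
$$\int_\Omega|\xi(t)|^2\ge cR^2\frac\eta{q(r)}\int_{r'}^r\beta^\circ(\tau)^2d\tau\ge\frac c\eta.$$
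Letting $\eta\to0$ shows that $\xi(t)\notin H$. By uniqueness, statements 2 and 3 of Theorem 2.2 both fail. ∎

## References

1. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
2. L. Calatroni, P. Colli, Global solution to the Allen–Cahn equation with singular potentials and dynamic boundary conditions, *Nonlinear Anal.* 79 (2013), 12–27.
3. P. Colli, G. Gilardi, P. Podio-Guidugli, J. Sprekels, Well-posedness and long-time behavior for a nonstandard viscous Cahn–Hilliard system, *SIAM J. Appl. Math.* 71 (2011), 1849–1870.
4. P. Colli, G. Gilardi, J. Sprekels, On the Cahn–Hilliard equation with dynamic boundary conditions and a dominating boundary potential, *J. Math. Anal. Appl.* 419 (2014), 972–994.
5. P. Colli, G. Gilardi, J. Sprekels, Global existence for a nonstandard viscous Cahn–Hilliard system with dynamic boundary condition, *SIAM J. Math. Anal.* 49 (2017); arXiv:1608.00854.
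6. P. Colli, G. Gilardi, J. Sprekels, Optimal boundary control of a nonstandard viscous Cahn–Hilliard system with dynamic boundary condition, *Nonlinear Anal.* 170 (2018), 171–196.
7. P. Colli, G. Gilardi, J. Sprekels, Limiting problems for a nonstandard viscous Cahn–Hilliard system with dynamic boundary conditions, arXiv:1702.00762.
8. P. Colli, J. Sprekels, Optimal boundary control of a nonstandard Cahn–Hilliard system with dynamic boundary condition and double obstacle inclusions, arXiv:1702.01907.
9. R. Denk, M. Hieber, J. Prüss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, *Math. Z.* 257 (2007), 193–224.
10. G. Gilardi, A. Miranville, G. Schimperna, On the Cahn–Hilliard equation with irregular potentials and dynamic boundary conditions, *Commun. Pure Appl. Anal.* 8 (2009), 881–912.
11. S. G. Krantz, Calculation and estimation of the Poisson kernel, *J. Math. Anal. Appl.* 302 (2005), 143–148.
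12. A. Miranville, S. Zelik, The Cahn–Hilliard equation with singular potentials and dynamic boundary conditions, *Discrete Contin. Dyn. Syst.* 28 (2010), 275–310; arXiv:0904.4023.
13. P. Podio-Guidugli, Models of phase segregation and diffusion of atomic species on a lattice, *Ric. Mat.* 55 (2006), 105–118.
14. H. Wu, A review on the Cahn–Hilliard equation: classical results and recent advances in dynamic boundary conditions, arXiv:2112.13812.
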